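\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\textsf{disc}}
\newcommand{\Paragraph}[1]{\paragraph{\sffamily\textbf{#1.}}}

\title{Optimal Range Counting Samples for Moving Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small a fixed subset of a set of moving points can be if it must approximate the fraction of the points in every axis-aligned box at every time. For linear motion in $\R^d$ and error $\eps$, the known bounds on its size were $\Omega(\eps^{-4/3})$ and $O(\eps^{-2+2/(d+2)})$, which agree only for $d=1$. We show that the answer is $\Theta(\eps^{-4/3})$ in every fixed dimension, with no logarithmic factors. More generally, suppose that two points change order at most $c$ times along each axis. Then the worst-case discrepancy of $n$ points is $\Theta((cn)^{1/4})$ for $c\le n$, and the optimal sample size is $\Theta(c^{1/3}\eps^{-4/3})$ for $c\le\eps^{-2}$. The samples can be found in expected polynomial time. The lower bounds hold on the line, even if the sample may carry arbitrary real weights.
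\end{abstract}

\noindent\textbf{Keywords:} moving points, $\eps$-samples, coresets, discrepancy

\section{Introduction}

One of the simplest summaries of a point set is an \emph{$\eps$-sample}: a subset whose share of each query range is within $\eps$ of the share of the whole set~\cite{VC71}. For ranges of bounded VC-dimension, a random subset of size $O(1/\eps^2)$ works~\cite{LLS01}. Smaller samples come from colorings of low discrepancy~\cite{MWW93,Mat99}. For axis-aligned boxes and stationary points the gain is dramatic. The discrepancy is $O(\log^{d-1/2}n)$~\cite{Nik17}, which gives samples of size nearly linear in $1/\eps$. This discrepancy bound was recently shown to be tight, by Wei~\cite{Wei26} in the plane and by Wengiel~\cite{Wen26} in all dimensions.

\Paragraph{Moving points}
When the data are trajectories, a query names both a box and a time. One can maintain a structure that changes as the points move~\cite{BGH99}, or index the trajectories once and query them at any time~\cite{AAE03}. Summaries of the second kind are attractive because they select a few objects once, and only those objects need to be tracked. They are known for extent measures~\cite{AHV04} and clustering~\cite{Har04}, and samples of moving points have been used to maintain approximate medians~\cite{ABGGH05}. De Carufel et al.~\cite{CKKRRS16} studied the range spaces induced by moving points, and derived bounds on their nets and discrepancy from bounds on their combinatorial complexity.

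\Paragraph{Earlier bounds}
Points moving linearly on a line are dual to points in the plane, and half-lines at given times are dual to halfplanes. So for $d=1$ the discrepancy is $\Theta(n^{1/4})$, by the lower bound of Alexander~\cite{Ale90} and the upper bound of Matou\v{s}ek~\cite{Mat95}, and the optimal sample size is $\Theta(\eps^{-4/3})$.

In $\R^d$, orthants cut out $O(n^{d+1})$ subsets of $n$ linearly moving points over all times. Matou\v{s}ek's theorem on shatter functions~\cite{Mat95} then gives discrepancy $O(n^{1/2-1/(2d+2)})$ and samples of size $O(\eps^{-2+2/(d+2)})$. We know of no better published bound. It is $O(\eps^{-3/2})$ in the plane, and it approaches the random sampling bound as $d$ grows.

Multilevel data structures suggest that the exponent should not depend on $d$: they answer the corresponding range queries with the same exponent on the line and in the plane~\cite{AAE03}. But each level of such a decomposition costs at least a logarithmic factor, and for stationary boxes a loss of this kind is unavoidable. So neither the exponent nor the need for logarithmic factors was settled for any $d\ge2$.

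\subsection{Problem Statement}

Let $P$ be a set of $n$ moving points. Each $p\in P$ has a position $(p_1(t),\dots,p_d(t))\in\R^d$ at every time $t$ in some interval. For a closed axis-aligned box $B$, possibly unbounded, let $P(B,t)$ be the set of points that lie in $B$ at time $t$. We call these sets \emph{ranges}.

At each time, each axis orders the points; ties are broken by a fixed numbering of $P$. For an integer $c\ge1$, we call $P$ \emph{$c$-crossing} if the relative order of any two points along any one axis changes at most $c$ times. This is our only assumption on the motion. Linear motion is $1$-crossing. Polynomial motion of degree $k$ is $2k$-crossing, and so is motion along continuous piecewise linear trajectories with $k$ pieces.

We study two quantities.
\begin{itemize}
\item The \emph{discrepancy} of $P$ is
\[
\disc(P)=\min_{\chi:P\to\{-1,+1\}}\ \max_{B,t}\ \Big|\sum_{p\in P(B,t)}\chi(p)\Big| .
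\]
\item A nonempty set $S\subseteq P$ is an \emph{$\eps$-sample} of $P$ if, for all $B$ and $t$,
\[
\left|\frac{|P(B,t)|}{|P|}-\frac{|S(B,t)|}{|S|}\right|\le\eps .
\]
A \emph{weighted $\eps$-sample} gives the members of $S$ arbitrary real weights, and replaces the second fraction by the total weight of $S(B,t)$.
\end{itemize}
Throughout, $d$ is fixed, $0<\eps<1$, and $C$ denotes a constant that depends only on $d$ and may change from line to line.

\Paragraph{Simple example}
Take three stationary points at $1,2,3$ on the line and a fourth point with position $t$ at time $t$. Let $S$ consist of the fourth point and the point at $2$. At time $0$ the set $S$ contains every other point, so its error is at most $1/4$ on every interval. At time $3/2$ the interval $[3/2,2]$ contains half of $P$ and all of $S$, and the error is $1/2$. A sample has to be spread evenly through many different orders at once.

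\subsection{Our Results}

We close the gap in every dimension, and find the exact dependence on $c$ as well.
\begin{itemize}
\item Every $c$-crossing set of $n$ points in $\R^d$ has discrepancy $O((cn)^{1/4})$ (Theorem~\ref{thm:disc}). It has an $\eps$-sample of size $O(c^{1/3}\eps^{-4/3})$ (Theorem~\ref{thm:sample}).
\item The first bound is optimal for all $c\le n$, and the second for all $c\le\eps^{-2}$, even among weighted samples (Theorem~\ref{thm:lower}).
\end{itemize}
Thus the dimension affects only the constant factor. The logarithmic factors that are necessary for stationary boxes do not multiply the cost of the motion.

The main new result is the upper bound for $d\ge2$. For $d=1$ it can be obtained from Matou\v{s}ek's argument~\cite{Mat95}, and we follow his combination of chaining with partial coloring. We also use the standard dyadic decomposition of boxes, as in~\cite{Boh90}. The new step is to apply that decomposition only inside small pieces of the motion, which we call \emph{patches}. Its logarithms then depend on the relative precision required of a patch, and not on $n$, so they disappear into a geometric series. The lower bound extends Alexander's~\cite{Ale90}, which is the case $c=1$.

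\section{Discrepancy and Evolving Permutations}\label{sec:prelim}

We first discard the geometry. A \emph{configuration} is a tuple $\sigma=(\sigma_1,\dots,\sigma_d)$ of bijections $P\to[n]$, which give the ranks of the points along the $d$ axes. A $c$-crossing set passes through a finite sequence of configurations. Between two consecutive ones we insert a shortest sequence of swaps of adjacent points. It swaps exactly the pairs whose order differs, once each. We obtain configurations $\sigma^0,\sigma^1,\dots,\sigma^K$ in which each step swaps two adjacent points in one order, and
\begin{equation}\label{eq:K}
K\le d\,c\binom n2 .
\end{equation}

For $q\in\{0,\dots,n\}^d$ and $0\le\tau\le K$, define the \emph{orthant}
\[
O(q,\tau)=\{p\in P:\ \sigma_i^\tau(p)\le q_i \text{ for all } i\}.
\]
A range is defined by an interval of ranks on each axis in one configuration. By inclusion--exclusion, its indicator vector is a signed sum of $2^d$ indicator vectors of orthants.

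\Paragraph{Partial colorings}
A \emph{constraint} is a pair $(v,\Delta)$ with $v\in\R^P$ and $\Delta\ge0$. A vector $y\in\R^P$ \emph{satisfies} it if $|\langle y,v\rangle|\le\Delta$. Its \emph{cost} is $\exp(-\Delta^2/(16\|v\|^2))$, where $\|\cdot\|$ is the Euclidean norm. Constraints with $v=0$ are discarded. We use the following form of Beck's partial coloring method~\cite{Bec81}.

\begin{theorem}[Lovett and Meka~\cite{LM15}]\label{thm:LM}
Let $|P|=n$, let $x_0\in[-1,1]^P$ and $0<\delta<1/10$, and take a finite set of constraints of total cost at most $n/16$. There is $x\in[-1,1]^P$ such that $x-x_0$ satisfies all the constraints and $|x(p)|\ge1-\delta$ for at least $n/2$ points $p$. It can be found in expected time polynomial in $n$, $1/\delta$ and the number of constraints.
\end{theorem}

Our task is therefore to find a cheap set of constraints that controls all orthants. Once we have colorings, the usual repeated halving turns them into samples; Appendix~\ref{app:halving} gives the details.

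\section{Patches}\label{sec:patch}

Let $D=2d$. A \emph{state map} assigns to each point of $P$ either a state in $[n]^D$ or the label \emph{absent}. A \emph{patch of size $h$} is a sequence of state maps $z^0,z^1,\dots,z^L$ such that
\begin{itemize}
\item at most $h$ points are present in $z^0$;
\item $L\le h$, and consecutive maps differ on at most two points.
\end{itemize}
In particular, at most $3h$ points are present in any $z^\tau$. The \emph{vectors of the patch} are the indicator vectors of the sets
\[
\{p:\ p\text{ is present in }z^\tau\text{ and } z^\tau(p)\le b\},
\qquad 0\le\tau\le L,\quad b\in\{0,\dots,n\}^D,
\]
where the inequality is coordinatewise. A random coloring gives such a vector a sum of order $\sqrt h$. In this section we bound the cost of keeping all the sums of order $\lambda\sqrt h$, for both large and small $\lambda$. Fix a patch of size $h\ge 1$.

\subsection{Nets and Dyadic Pieces}

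\begin{lemma}\label{lem:net}
For every integer $j\ge0$ there is a set $N_j$ of at most $C4^{(D+1)j}$ vectors of the patch such that every vector of the patch is within distance $C2^{-j}\sqrt h$ of a member of $N_j$. If $4^j\ge h$, then $N_j$ contains all vectors of the patch.
\end{lemma}

\begin{proof}
Let $\eta=4^{-j}$ and $g=\lceil\eta h\rceil$, so $g-1\le\eta h$. Call the multiples of $g$ in $\{0,\dots,L\}$ checkpoints. There are at most $2/\eta$ of them. Rounding $\tau$ down to a checkpoint changes a vector of the patch in at most $2(g-1)$ entries.

At a checkpoint, and for each $l\in[D]$, sort the present points by the $l$th coordinate of their state. Mark the values found in positions $g,2g,3g,\dots$, and also mark $0$. At most $4/\eta$ values are marked. Round $b_l$ down to the largest marked value $b_l'\le b_l$. The points whose $l$th coordinate lies in $(b_l',b_l]$ are consecutive in the sorted order and occupy no position divisible by $g$. So there are at most $g-1$ of them.

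Let $N_j$ consist of the vectors given by a checkpoint and marked thresholds. Then $|N_j|\le(2/\eta)(4/\eta)^D$. The roundings change at most $(D+2)(g-1)\le(D+2)\eta h$ entries. If $4^j\ge h$, then $g=1$ and they change none.
\end{proof}

The next lemma decomposes any short list of vectors. A point may visit many states, so we take differences over blocks of time. This keeps all entries in $\{-1,0,1\}$.

\begin{lemma}\label{lem:dyadic}
Let $N$ be a set of $m\ge1$ vectors of the patch, and let $\ell=(2+\lceil\log_2m\rceil)^{D+1}$. There is a family $G\subset\R^P$ with $\sum_{g\in G}\|g\|^2\le4\ell h$ such that each member of $N$ is a sum of at most $\ell$ members of $G$.
\end{lemma}

\begin{proof}
Let $u=\lceil\log_2m\rceil$, and fix a pair $(\tau,b)$ for each member of $N$. List the times used in nondecreasing order as $\tau_1,\dots,\tau_{2^u}$, repeating the last one if necessary, and put $\tau_0=0$. Likewise list the $l$th thresholds as $b_{l,1},\dots,b_{l,2^u}$, and put $b_{l,0}=0$.

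For $0\le k\le u$, the \emph{blocks} of level $k$ are the intervals $(\tau_{e2^k},\tau_{(e+1)2^k}]$ with $0\le e<2^{u-k}$. The \emph{slabs} of level $k$ in coordinate $l$ are the intervals $(b_{l,e2^k},b_{l,(e+1)2^k}]$. Each interval $(0,\tau_e]$ is a disjoint union of at most $u+1$ blocks, and each $(0,b_{l,e}]$ is a disjoint union of at most $u+1$ slabs. A \emph{cell} is a product of $D$ slabs, one in each coordinate, and its \emph{shape} is the tuple of their levels. There are $(u+1)^D$ shapes, and the cells of one shape are disjoint.

Let $g_Q^\tau$ indicate the points whose state in $z^\tau$ lies in the cell $Q$. Let $G$ consist of the vectors $g_Q^0$ and $g_Q^{\tau''}-g_Q^{\tau'}$, for all cells $Q$ and all blocks $(\tau',\tau'']$. A member of $N$ is a sum of at most $(u+1)^D$ vectors $g_Q^\tau$ with $\tau$ in our list. By telescoping, each of these is a sum of at most $u+2$ members of $G$. This gives at most $\ell$ terms.

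Now fix a shape. The vectors $g_Q^0$ have total squared norm at most $h$. For a block $(\tau',\tau'']$, a point whose state is the same at both ends contributes nothing to $\sum_Q\|g_Q^{\tau''}-g_Q^{\tau'}\|^2$, and any other point contributes at most $2$. The blocks of one level are disjoint, and there are at most $2h$ changes of state in the whole patch. So each level of blocks contributes at most $4h$. The sum over all shapes and levels is at most $4\ell h$.
\end{proof}

\subsection{The Cost of a Patch}

Define $\phi(\lambda)=\lambda^{-3}$ for $0<\lambda<1$, and $\phi(\lambda)=e^{-\lambda^2}$ for $\lambda\ge1$. What will matter about the exponent $3$ is that it is less than $4$, whatever the dimension.

\begin{lemma}\label{lem:patch}
For every $\lambda>0$ there is a finite set of constraints of total cost at most $C\phi(\lambda)$ such that every $y$ satisfying them has $|\langle y,f\rangle|\le C\lambda\sqrt h$ for all vectors $f$ of the patch.
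\end{lemma}

\begin{proof}
Take the nets of Lemma~\ref{lem:net}. For $j\ge1$ and each $f\in N_j$, choose a nearest $f'\in N_{j-1}$, and call $f-f'$ a \emph{link} of level $j$. The links of level $0$ are the members of $N_0$. There are at most $C4^{(D+1)j}$ links of level $j$, each of norm at most $C2^{-j}\sqrt h$. If $4^J\ge h$, then every vector of the patch is a sum of one link of each level $0,\dots,J$.

Suppose $\lambda\ge1$, and take the least such $J\ge0$. To each link $v$ of level $j\le J$ assign the bound $\Delta=4\|v\|\sqrt{\lambda^2+2(D+1)j}$. The total cost is at most
\[
Ce^{-\lambda^2}\sum_{j\ge0}(4/e^2)^{(D+1)j}\le Ce^{-\lambda^2}.
\]
If $y$ satisfies these constraints, then
\[
|\langle y,f\rangle|\le C\sqrt h\sum_{j\ge0}2^{-j}\sqrt{\lambda^2+2(D+1)j}\le C\lambda\sqrt h .
\]

Suppose $\lambda<1$. Let $j_0=\lceil2\log_2(2/\lambda)\rceil$, and take the least $J\ge j_0$ with $4^J\ge h$. Every vector of the patch is a member of $N_{j_0}$ plus one link of each level $j_0<j\le J$. To each such link $v$ assign $\Delta=4\|v\|\sqrt{2(D+1)j}$. These constraints cost at most $C$ in total. Under them, the links contribute at most
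\[
C\sqrt h\sum_{j>j_0}2^{-j}\sqrt j\le C2^{-j_0/2}\sqrt h\le C\lambda\sqrt h
\]
to $|\langle y,f\rangle|$.

It remains to control $N_{j_0}$. Apply Lemma~\ref{lem:dyadic} to it, which gives $\ell\le Cj_0^{D+1}$. To each $g\in G$ assign $\Delta=\lambda\sqrt h/\ell$. Then each member of $N_{j_0}$ contributes at most $\lambda\sqrt h$. Since $e^{-x}\le1/x$ for $x>0$, the cost of these constraints is at most
\[
\sum_{g\in G}\frac{16\,\ell^2\|g\|^2}{\lambda^2h}\le\frac{64\,\ell^3}{\lambda^2}
\le\frac{C\log^{3(D+1)}(4/\lambda)}{\lambda^2}\le\frac{C}{\lambda^3}. \qedhere
\]
\end{proof}

\section{Samples for Boxes in $\R^d$}\label{sec:upper}

We now cover the motion by patches of all sizes. Keep the configurations $\sigma^0,\dots,\sigma^K$ of Section~\ref{sec:prelim}. Let $H$ be the power of two with $n\le H<2n$. The \emph{scales} are $h=1,2,4,\dots,H$.

\subsection{Lazy Ranks}

At scale $h$ we store a rank for each point and axis, and refresh it only when it has become wrong by $h$. Formally, $\rho_i^{h,0}=\sigma_i^0$, and
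\[
\rho_i^{h,\tau}(p)=
\begin{cases}
\sigma_i^\tau(p)&\text{if }|\sigma_i^\tau(p)-\rho_i^{h,\tau-1}(p)|\ge h,\\
\rho_i^{h,\tau-1}(p)&\text{otherwise.}
\end{cases}
\]
In the first case we call $(i,p,\tau)$ an \emph{update} at scale $h$.

\begin{lemma}\label{lem:lazy}
We always have $|\rho_i^{h,\tau}(p)-\sigma_i^\tau(p)|<h$. There are at most $2K/h$ updates at scale $h$, and none at scale $H$. Only the two points swapped in a step can be updated in that step.
\end{lemma}

\begin{proof}
The first claim follows from the definition, and it implies the last. Between one update of $(i,p)$ and the next, or before the first, the true rank travels a distance of at least $h$. Each step moves two true ranks by one, so the total distance travelled is $2K$. Finally, two ranks differ by at most $n-1<H$.
\end{proof}

Let $O^h(q,\tau)$ be defined like $O(q,\tau)$, with the stored ranks at scale $h$ in place of the true ranks. The stored ranks at scale $1$ are exact. Omitting $(q,\tau)$, we therefore have
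\begin{equation}\label{eq:chain}
\one_O=\one_{O^H}+\sum_{h<H}\big(\one_{O^h}-\one_{O^{2h}}\big).
\end{equation}

\begin{lemma}\label{lem:cover}
For each scale $h$ there is a family of at most $26d^2cn^2/h^2$ patches of size $10h$ with the following property. For every orthant, the term of scale $h$ in~\eqref{eq:chain} is a signed sum of at most $2d$ vectors of these patches.
\end{lemma}

\begin{proof}
At scale $H$ one patch with no steps suffices: give each point the state $(\sigma^0(p),\sigma^0(p))$. The count holds because $n^2/H^2>1/4$.

Let $h<H$, so that $h<n$. A \emph{strip} is a pair $(i,a)$ with $i\in[d]$ and $a$ an integer, $0\le a\le n/h$. It defines a sequence of state maps. At time $\tau$, the point $p$ is present if
\[
|\rho_i^{h,\tau}(p)-ah|<4h,
\]
and its state is then the list of its $2d$ stored ranks at scales $h$ and $2h$. The true $i$th rank of a present point is within $5h$ of $ah$, so at most $10h$ points are present at any time. By Lemma~\ref{lem:lazy}, each step changes the map on at most two points. Delete the steps that do not change the map. Cut the remaining steps into consecutive runs of $h$ steps and one final run of fewer than $h$ steps. Each run, with the map that precedes it, is a patch of size $10h$. Every state map of the strip occurs in one of these patches.

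We count the patches. If a step changes the map of a strip, then it contains an update, at scale $h$ or $2h$, of a point that is present just before or just after the step. At any time a point is present in at most $8d$ strips. So one update accounts for at most $16d$ retained steps. There are at most $3K/h$ updates at the two scales, and hence at most $48dK/h$ retained steps over all strips. By~\eqref{eq:K}, the number of patches is at most
\[
d\Big(\frac nh+1\Big)+\frac{48dK}{h^2}\le\frac{2dn^2}{h^2}+\frac{24d^2cn^2}{h^2}\le\frac{26d^2cn^2}{h^2}.
\]

Now fix $(q,\tau)$. Let $\alpha_l$ indicate the points with $\rho_l^{h,\tau}(p)\le q_l$, and let $\beta_l$ indicate those with $\rho_l^{2h,\tau}(p)\le q_l$. With products taken entrywise,
\[
\one_{O^h}-\one_{O^{2h}}
=\sum_{i=1}^d\beta_1\cdots\beta_{i-1}\,(\alpha_i-\beta_i)\,\alpha_{i+1}\cdots\alpha_d .
\]
If $\alpha_i(p)\ne\beta_i(p)$, then $q_i$ lies between the two stored ranks of $p$ on axis $i$. These differ by less than $3h$. Hence $p$ is present in the strip $(i,\lfloor q_i/h\rfloor)$ at time $\tau$. So the $i$th summand is unchanged if we multiply it by the indicator of presence in that strip. After this multiplication, expanding $\alpha_i-\beta_i$ writes it as a difference of two vectors of a patch. Their thresholds are the $q_l$ on the coordinates that are used, and $n$ on the others.
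\end{proof}

\subsection{Colorings and Samples}

\begin{lemma}\label{lem:partial}
For every $c$-crossing set of $n$ points there is a finite set of constraints of total cost at most $n/16$ such that every $y$ satisfying them has $|\langle y,\one_R\rangle|\le C(cn)^{1/4}$ for all ranges $R$.
\end{lemma}

\begin{proof}
Let $s=A\sqrt{cn}$, where $A\ge1$ will be chosen below. By Lemma~\ref{lem:cover}, there are at most $26d^2(n/A^2)(s/h)^2$ patches at scale $h$. Apply Lemma~\ref{lem:patch} to each of them, with
\[
\lambda_h=
\begin{cases}
(s/h)^{3/5}&\text{if }h>s,\\[2pt]
\sqrt{1+3\ln(s/h)}&\text{if }h\le s.
\end{cases}
\]
Then $\phi(\lambda_h)=(h/s)^{9/5}$ in the first case, and $\phi(\lambda_h)\le(h/s)^3$ in the second. The scales are powers of two, so the total cost is at most
\[
\frac{Cn}{A^2}\Big(\sum_{h>s}(s/h)^{1/5}+\sum_{h\le s}h/s\Big)\le\frac{Cn}{A^2},
\]
where $C$ does not depend on $A$. Choose $A$, depending only on $d$, so that this is at most $n/16$.

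Let $y$ satisfy the constraints. By~\eqref{eq:chain} and Lemmas~\ref{lem:cover} and~\ref{lem:patch}, every orthant $O$ has
\[
|\langle y,\one_O\rangle|\le C\sum_h\lambda_h\sqrt h
\le C\sqrt s\,\Big(\sum_{h>s}(s/h)^{1/10}+\sum_{h\le s}\sqrt{(h/s)\big(1+3\ln(s/h)\big)}\Big)\le C\sqrt s .
\]
A range is a signed sum of $2^d$ orthants, and $\sqrt s\le C(cn)^{1/4}$.
\end{proof}

\begin{theorem}\label{thm:disc}
Every $c$-crossing set $P$ of $n$ moving points in $\R^d$ has $\disc(P)=O((cn)^{1/4})$, where the constant depends only on $d$. Given the sequence of configurations, such a coloring can be found in expected time polynomial in $n$ and $c$.
\end{theorem}

\begin{proof}
Let $\delta=1/(20n)$ and start with $x=0$. In round $k\ge0$, let $P_k$ be the set of points with $|x(p)|<1-\delta$. It is $c$-crossing, and the ranges of $P$ restrict to ranges of $P_k$. Apply Theorem~\ref{thm:LM} to $P_k$, with the current $x$ as the starting point and the constraints of Lemma~\ref{lem:partial}. Leave the other coordinates unchanged.

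Then $|P_k|\le n2^{-k}$, and round $k$ changes the sum over any range by at most $C(cn2^{-k})^{1/4}$. These bounds add up to $O((cn)^{1/4})$. When no points remain, round each coordinate to its sign. This changes each sum by at most $n\delta<1$.

For the running time, there are polynomially many patches. For each of them, the indices $j_0$ and $J$ in Lemma~\ref{lem:patch} are $O(\log(2n))$. So the nets and the dyadic families have polynomial size, and the proofs above construct them explicitly.
\end{proof}

Halving repeatedly with these colorings (Lemma~\ref{lem:halving}) gives the samples.

\begin{theorem}\label{thm:sample}
Every $c$-crossing set of moving points in $\R^d$ has an $\eps$-sample of size $O(c^{1/3}\eps^{-4/3})$, which can be found in expected polynomial time. In particular, the size is $O(\eps^{-4/3})$ for polynomial motion of any fixed degree, and $O(k^{1/3}\eps^{-4/3})$ for continuous piecewise linear trajectories with $k$ pieces.
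\end{theorem}

\section{Lower Bounds}\label{sec:lower}

The hard instances lie on a line; in $\R^d$ we keep the other coordinates constant. For a vector $x$ and a set $R$, write $x(R)$ for the sum of the entries of $x$ in $R$. We need Alexander's bound for halfplanes~\cite{Ale90} (see also~\cite{CMS95}) with arbitrary real weights, and we include a short proof of this known fact.

\begin{lemma}\label{lem:grid}
There is an absolute constant $\kappa_0>0$ such that, for all real weights $X$ on the grid $[w]^2$, some halfplane $\Gamma$ has $|X(\Gamma)|\ge\kappa_0\|X\|/\sqrt w$.
\end{lemma}

\begin{proof}
Let $M=\max_\Gamma|X(\Gamma)|$. Add the weight $-X([w]^2)$ at the origin. Now the total weight is zero, the norm has not decreased, and $|X(\Gamma)|\le2M$ for every halfplane. If the boundary of $\Gamma$ contains no integer point, then
\[
X(\Gamma)^2=-X(\Gamma)X(\R^2\setminus\Gamma)
=-\frac12\sum_{a,b}X_aX_b\,\one[\partial\Gamma\text{ separates }a\text{ from }b].
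\]
Integrate over all lines with the motion-invariant measure. By Crofton's formula, the lines separating $a$ from $b$ have measure $2\|a-b\|$, and the lines meeting $[0,w]^2$ have measure $4w$. All other lines contribute zero. Therefore
\[
16wM^2\ge-\sum_{a,b}X_aX_b\|a-b\| .
\]
By rotation invariance and scaling, $\|z\|=\kappa_1\int_{\R^2}(1-\cos\langle\xi,z\rangle)\|\xi\|^{-3}\,d\xi$ for a constant $\kappa_1>0$. Put $\widehat X(\xi)=\sum_aX_ae^{i\langle\xi,a\rangle}$. Since the total weight is zero,
\[
-\sum_{a,b}X_aX_b\|a-b\|=\kappa_1\int_{\R^2}\frac{|\widehat X(\xi)|^2}{\|\xi\|^3}\,d\xi
\ge\frac{\kappa_1}{(\pi\sqrt2)^3}\int_{[-\pi,\pi]^2}|\widehat X(\xi)|^2\,d\xi .
\]
By Parseval's identity, the last integral is $4\pi^2\|X\|^2$.
\end{proof}

To gain the factor $c^{1/4}$, we run about $c$ small copies of this instance one after another. In each copy the points travel in groups. The groups change between copies, so that no weight vector can cancel within the groups every time.

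\begin{lemma}\label{lem:hard}
There is an absolute constant $\kappa>0$ with the following property. For all integers $1\le c\le n$ there is a $c$-crossing set $P$ of $n$ points on the line, with continuous piecewise linear trajectories, such that every $x\in\R^P$ has
\[
\max_{B,t}|x(P(B,t))|\ge\kappa\,(c/n)^{1/4}\|x\| .
\]
\end{lemma}

\begin{proof}
Let $k=2^e$ be the largest power of two with $2k-1\le c$, so that $k>c/4$. Let $r=\lceil n/k\rceil\le5n/c$ and $w=\lceil\sqrt{2r}\,\rceil$. Identify $P$ with any $n$ elements of $[r]\times\mathbb F_2^e$, and extend vectors on $P$ by zero. Fix an injection $\gamma:[r]\times\mathbb F_2\to[w]^2$.

There is one phase for each $\theta\in\mathbb F_2^e$. In phase $\theta$, the point $(j,u)$ has position $\gamma_1+\gamma_2t'$, where $(\gamma_1,\gamma_2)=\gamma(j,\theta\cdot u)$ and the local time $t'$ runs through $[-T,T]$. For $T$ large enough, every subset of $[w]^2$ that is cut off by a halfplane has the form $\{\gamma_1+\gamma_2t'\le q\}$ or $\{\gamma_1+\gamma_2t'\ge q\}$ with $|t'|\le T$. Between phases the points move linearly to their new starting positions. All trajectories are linear on the same $2k-1$ closed time intervals, and two points change order at most once in each. So $P$ is $c$-crossing.

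Given $x$, put the weight $X_\theta(j,\beta)=\sum_{u:\,\theta\cdot u=\beta}x(j,u)$ on the grid point $\gamma(j,\beta)$. The weight of each halfplane under $X_\theta$ is the sum of $x$ over some range in phase $\theta$. Moreover,
\[
X_\theta(j,0)^2+X_\theta(j,1)^2\ge\frac12\Big(\sum_u(-1)^{\theta\cdot u}x(j,u)\Big)^2 .
\]
By Parseval's identity on $\mathbb F_2^e$, the average of the right side over $\theta$ is $\frac12\sum_ux(j,u)^2$. Summing over $j$, we find a phase with $\|X_\theta\|^2\ge\|x\|^2/2$. Now apply Lemma~\ref{lem:grid}, and use $w=O(\sqrt{n/c})$.
\end{proof}

\begin{theorem}\label{thm:lower}
For $1\le c\le n$, there is a $c$-crossing set of $n$ points on the line with discrepancy $\Omega((cn)^{1/4})$. For $1\le c\le\eps^{-2}$, there is a $c$-crossing set on the line for which every weighted $\eps$-sample has size $\Omega(c^{1/3}\eps^{-4/3})$.
\end{theorem}

\begin{proof}
A coloring has norm $\sqrt n$, so Lemma~\ref{lem:hard} gives the first statement.

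For the second, let $n=\lfloor\eta\,c^{1/3}\eps^{-4/3}\rfloor$ for a small absolute constant $\eta>0$. We may assume $n\ge1$, since a weighted $\eps$-sample is nonempty. Use Lemma~\ref{lem:hard} with $c'=\min(c,n)$; the resulting set is also $c$-crossing. Suppose a weighted $\eps$-sample has at most $n/2$ points. Let $x(p)$ be $n$ times the weight of $p$, minus $1$, where points outside the sample have weight zero. Then $|x(R)|\le\eps n$ for every range $R$, and $\|x\|\ge\sqrt{n/2}$. Hence
\[
\eps n\ge\kappa\,(c'n)^{1/4}/\sqrt2 .
\]
If $c'=c$, this says $n\ge(\kappa/\sqrt2)^{4/3}c^{1/3}\eps^{-4/3}$. If $c'=n$, it says $n\ge(\kappa^2/2)\,\eps^{-2}\ge(\kappa^2/2)\,c^{1/3}\eps^{-4/3}$. Both are false when $\eta$ is small. So every weighted $\eps$-sample has more than $n/2$ points.
\end{proof}

\section{Conclusion and Open Questions}

For moving points and axis-aligned boxes in any fixed dimension, the optimal sample size is $\Theta(c^{1/3}\eps^{-4/3})$ whenever $c\le\eps^{-2}$. The proof uses nothing about the motion except the number of changes of order. It therefore applies to any records with $d$ attributes that depend on one common real parameter.

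Several questions remain. If the attributes depend linearly on $m$ common parameters, is the discrepancy $O(n^{1/2-1/(2m+2)})$ for every fixed $d$? Our lazy ranks use the linear order of time, so we prove this only for $m=1$. How does the best constant grow with $d$? And can samples of optimal size be computed in nearly linear time, without listing all the changes of order?

\appendix
\section{From Colorings to Samples}\label{app:halving}

The following argument is standard~\cite{MWW93,Mat99}. We give it in order to track the dependence on $c$.

\begin{lemma}\label{lem:halving}
Suppose that, for some $A\ge1$, every subset of $P$ with $m$ points has discrepancy at most $A(cm)^{1/4}$. Then $P$ has an $\eps$-sample of size at most $m_0=(10A/\eps)^{4/3}c^{1/3}$.
\end{lemma}

\begin{proof}
Start with $S=P$. While $m=|S|>m_0$, take a coloring $\chi$ of $S$ with discrepancy at most $\Delta=A(cm)^{1/4}$, and replace $S$ by its smaller color class $S'$. We may assume that this class has color $+1$.

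Since $m>m_0$, we have $\Delta\le m/10$. The set $S$ is itself a range, so $|\chi(S)|\le\Delta$ and $m/4\le|S'|\le m/2$. For each range $R$ of $S$,
\[
\left|\frac{|S'\cap R|}{|S'|}-\frac{|R|}{m}\right|
=\frac{\big|\chi(R)-\chi(S)|R|/m\big|}{2|S'|}
\le\frac{4\Delta}{m}=4A\,c^{1/4}m^{-3/4}.
\]
The errors of successive rounds add. The values of $m$ all exceed $m_0$ and decrease by a factor of at least two in each round. So the total error is at most
\[
\frac{4A\,c^{1/4}m_0^{-3/4}}{1-2^{-3/4}}\le10A\,c^{1/4}m_0^{-3/4}=\eps . \qedhere
\]
\end{proof}

Every subset of a $c$-crossing set is $c$-crossing, so Theorem~\ref{thm:disc} supplies the hypothesis, with $A$ depending only on $d$. There are $O(\log n)$ rounds, each taking expected polynomial time. This proves Theorem~\ref{thm:sample}.

\end{document}
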